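\documentclass[paper=A4,11pt,oneside]{scrartcl}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}
\newtheorem{corollary}[thm]{Corollary}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\uv}{\mathsf{e}}
\newcommand{\ehr}{\mathrm{ehr}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\re}{Re}

\title{Matroids of small rank have unimodal $h^*$-vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the $h^*$-vector of the base polytope is unimodal for every loopless matroid of rank $r$ with at least $r^C$ elements, where $C$ is an absolute constant. In each rank, this settles the unimodality conjecture of De Loera, Haws and K\"oppe up to finitely many cases.
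\end{abstract}

\section{Introduction}
Let $M$ be a matroid of rank $r$ on a set $E$ of size $n$. Writing $x(S)=\sum_{e\in S}x_e$, its base polytope is
\begin{equation*}
 P=\conv\{\uv_B\colon B\text{ a basis}\}
 =\{x\in\RR_{\geq0}^E\colon x(E)=r,\ x(S)\leq\rk S\text{ for all flats }S\}.
\end{equation*}
It has dimension $d=n-\#\{\text{components of }M\}$. The Ehrhart polynomial $\ehr_P(t)=\abs{tP\cap\ZZ^E}$ determines the $h^*$-polynomial $h(z)=\sum_kh_kz^k$ of $M$ through
\begin{equation*}
 \sum_{t\geq0}\ehr_P(t)z^t=\frac{h(z)}{(1-z)^{d+1}}.
\end{equation*}

De Loera, Haws and K\"oppe made two predictions about these polynomials \cite[Conjecture~2]{DLHK}. One was that $\ehr_P$ has positive coefficients. Ferroni refuted this in every rank $r\geq3$ \cite{FerroniNot}, although it holds for the linear coefficient, which Panzer recently expressed through the Tutte polynomial and bounded sharply \cite{Panzer}. The other prediction is still open: the sequence $h_0,h_1,\ldots$ should be \emph{unimodal}, that is, weakly increasing up to some index and weakly decreasing afterwards. We prove it whenever the size is polynomially large in the rank.

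\begin{thm}\label{thm:main}
There is an absolute constant $C$ such that every loopless matroid of rank $r$ on $n\geq r^C$ elements has a unimodal $h^*$-vector.
\end{thm}

The matroid need not be connected, simple or representable. Since $h$ is unchanged by deleting loops and by duality, we obtain the following.

\begin{corollary}
For each $r$, at most finitely many loopless matroids of rank $r$, and at most finitely many coloopless matroids of corank $r$, have an $h^*$-vector that is not unimodal.
\end{corollary}

The closest earlier results are these:
\begin{itemize}
\item Fu proved that $h$ is ultra log-concave for all matroids of rank two \cite{Fu}, building on a formula from \cite{FJS}.
\item Adiprasito and Zhang proved that $h$ is real-rooted for \emph{uniform} matroids of rank three, and for uniform matroids of any fixed rank and sufficiently large size; see \cite[\S1]{Fu}.
\item Real-rootedness also holds for minimal matroids \cite{FerroniMin} and for wheels and whirls \cite{CaoFu}.
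\item For every matroid, $h_k$ decreases weakly from $k=\lfloor(d+1)/2\rfloor$ onwards, because $P$ has a regular unimodular triangulation \cite{Athanasiadis,BackmanLiu}.
\end{itemize}
Two natural approaches to the general case were recently ruled out. Real-rootedness fails already in rank two \cite{Fu}, and a regular unimodular triangulation does not force unimodality \cite{FerroniShen}. We show instead that log-concavity holds away from the two ends of the sequence.

\begin{thm}\label{thm:lc}
There is an absolute constant $C$ such that every loopless matroid of rank $r\geq2$ and size $n$ satisfies
\begin{equation*}
 h_k^2>h_{k-1}h_{k+1}\qquad\text{whenever}\qquad (r\log n)^C\leq k\leq\deg h-(r\log n)^C.
\end{equation*}
\end{thm}

Our constants are very large. The method says nothing about matroids whose rank and corank are both comparable to $n$, so the full conjecture remains open.

The idea is to compare $h$ with the $h^*$-polynomial $A$ of a suitable product of simplices, whose roots are real (\S\ref{sec:simplices}). A signed decomposition of $P$ bounds $h/A$ in the right half-plane (\S\ref{sec:complex}). A positive decomposition of a slightly larger polytope shows that $h/A$ has no sharp dips on the positive axis (\S\ref{sec:real}). Together, these facts force $h/A$ to be nearly constant on the scale that matters for extracting coefficients. In \S\ref{sec:proof} we deduce Theorem~\ref{thm:lc}, and we treat the outer coefficients to obtain Theorem~\ref{thm:main}.

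In rank one we have $h=1$. From now on $M$ is loopless of rank $r\geq2$, and we set
\begin{equation*}
 L=r\log n .
\end{equation*}
We assume throughout that $n\geq L^{200}$ and that $n$ exceeds a large absolute constant. The letters $c,C$ denote positive absolute constants that may change between occurrences, and the constants in $O(\cdot)$ and $\asymp$ are absolute too. We write $\Delta_S=\conv\{\uv_e\colon e\in S\}$ and $x_+=\max(x,0)$, and we use three standard facts.
\begin{itemize}
\item[(F1)] The $h^*$-polynomial $h_X$ of a lattice polytope $X$ has non-negative coefficients, which increase weakly under inclusion of lattice polytopes \cite{Stanley80,Stanley93}. Define the \emph{points of level $t$} of $X$ to be the lattice points of $tX$ if $t\geq0$, and the lattice points in the relative interior of $\abs{t}X$ if $t<0$. By reciprocity \cite[Chapter~4]{BeckRobins} their number is $\abs{\ehr_X(t)}$. For a function $N$ on $\ZZ$, let $Z[N](\rho)=\sum_tN(t)\rho^t$, summed over $t\geq0$ if $0<\rho<1$ and over $t<0$ if $\rho>1$. In both cases
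\begin{equation*}
 Z[\abs{\ehr_X}](\rho)=h_X(\rho)/\abs{1-\rho}^{\dim X+1}.
\end{equation*}
In particular, $\dim X+1-\deg h_X$ is the least $q\geq1$ with $\ehr_X(-q)\neq0$.
\item[(F2)] Base polytopes of integer submodular functions are lattice polytopes with edge directions $\uv_i-\uv_j$. This class is closed under taking faces, negation, and summing groups of coordinates. The intersection of two such polytopes is a lattice polytope \cite{Edmonds,Fujishige}.
\item[(F3)] Let $\pi\colon\widetilde X\to X$ be a linear surjection of polytopes. A generic linear cost function has a unique minimizer on each fibre. These minimizers form a union of faces of $\widetilde X$, which $\pi$ maps bijectively onto the faces of a subdivision of $X$ \cite{BilleraSturmfels}.
\end{itemize}

\section{Products of simplices}\label{sec:simplices}
For $b\in\NN^r$ with $\abs b=\sum_ib_i\leq n$, the product of simplices of dimensions $b_1,\ldots,b_r$ has Ehrhart polynomial
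\begin{equation*}
 W_b(t)=\prod_{i=1}^r\binom{t+b_i}{b_i}.
\end{equation*}
We denote its $h^*$-polynomial by $A_b$, which has degree $s_b=\abs b-\max_ib_i$, and we put $Z_b=Z[\abs{W_b}]$. The real-rootedness and interlacing in the next lemma go back to Simion \cite{Simion}.

\begin{lemma}\label{lem:roots}
We have $A_b(z)=\prod_{k\geq1}(1+\gamma_k(b)z)$, where $\gamma_1(b)>\dots>\gamma_{s_b}(b)$ lie between $(n+1)^{-r}$ and $(n+1)^r$, and $\gamma_k(b)=0$ for $k>s_b$. Moreover,
\begin{enumerate}
\item[(i)] $\gamma_k(b+\uv_i)\geq\gamma_k(b)\geq\gamma_{k+1}(b+\uv_i)$,
\item[(ii)] $\gamma_k(b+\uv_i)\leq\gamma_k(b+\uv_j)$ if $b_i\geq b_j$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on $\abs b$. From $W_{b+\uv_i}(t)=\big(1+\frac{t}{b_i+1}\big)W_b(t)$ we get
\begin{equation*}
 A_{b+\uv_i}(z)=(1-z)A_b(z)\Big(1+\frac{f(z)}{b_i+1}\Big),
 \qquad f(z)=\sum_k\frac{\gamma_k(b)z}{1+\gamma_k(b)z}+\frac{(\abs b+1)z}{1-z}.
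\end{equation*}
The roots of $A_b$ cut the negative axis into $s_b+1$ intervals. At the right end of each interval, $f$ tends to $+\infty$ or $0$. At the left end it tends to $-\infty$, except that $f(-\infty)=-\max b-1$. So $f=-b_i-1$ has a solution in each bounded interval, and also in the unbounded one if $b_i<\max b$. By degree, these solutions are unique and are all the roots of $A_{b+\uv_i}$. This gives the factorization and (i). The solutions move left when $b_i$ is replaced by a larger entry, which gives (ii).

Finally $\gamma_1\leq W_b(1)\leq(n+1)^r$. With $q=\max b+1$, the top two coefficients of $A_b$ show that $1/\gamma_{s_b}\leq W_b(-q-1)/W_b(-q)\leq q^r$.
\end{proof}

If $\re z\geq0$, then $\abs{1+\gamma z}$ increases with $\gamma\geq0$. Hence (i) gives
\begin{equation}\label{eq:step}
 \abs{A_b(z)}\leq\abs{A_{b+\uv_i}(z)}\leq\big(1+(n+1)^r\abs z\big)\abs{A_b(z)}\qquad(\re z\geq0).
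\end{equation}
For $\rho>0$, the polynomial $A_b(\rho z)/A_b(\rho)$ generates a sum of independent Bernoulli variables with means $p_k=\gamma_k\rho/(1+\gamma_k\rho)$. Its mean and variance,
\begin{equation*}
 \kappa_b(\rho)=\sum_kp_k\qquad\text{and}\qquad\sigma_b^2(\rho)=\sum_kp_k(1-p_k),
\end{equation*}
are the first two derivatives of $\log A_b$ with respect to $\log\rho$. We have
\begin{equation}\label{eq:bernoulli}
 0\leq\kappa_{b+\uv_i}-\kappa_b\leq1
 \qquad\text{and}\qquad
 \abs{A_b(\rho e^{i\varphi})}\leq A_b(\rho)\,e^{-\sigma_b^2(\rho)(1-\cos\varphi)}.
\end{equation}

For real $b_i\geq0$, and for $t\geq0$ or $t\leq-\max b$, define
\begin{equation*}
 \Omega_b(t)=\sum_{i=1}^r\big((t+b_i)\log\abs{t+b_i}-t\log\abs t-b_i\log b_i\big).
\end{equation*}
This is non-negative and concave in $t$ on both half-lines. For $\abs t\leq n^4$, it changes by $O(L)$ when $t$ and the $b_i$ change by at most $1$, and Stirling's formula gives
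\begin{equation}\label{eq:stirling}
 \log\abs{W_b(t)}=\Omega_b(t)+O(L)\qquad\text{whenever }W_b(t)\neq0.
\end{equation}
We only estimate series $Z[N](\rho)$ with $n^{-2}\leq\abs{\log\rho}\leq5L$ and $N(t)\leq(3+3\abs t)^{2n}$. The terms with $\abs t>n^4$ then sum to at most $e^{-n^2/2}$. This is negligible, since $Z_b(\rho)\geq e^{-5L(n+1)}$.

\begin{lemma}\label{lem:variance}
If $\abs{\log\rho}\leq3L$, then $\sigma_b^2(\rho)\geq c\,r^{-5}\min\big(\kappa_b(\rho),s_b-\kappa_b(\rho)\big)-CL$.
\end{lemma}
\begin{proof}
Assume $b_1\geq b_2\geq\dots$ and $b_2>0$, as otherwise $s_b=0$. Put $x=\log\rho$. Each of $\sigma_b^2$, $\kappa_b$ and $s_b-\kappa_b$ changes by a factor of at most $e$ when $x$ changes by at most $1$, so we may assume $\abs x\geq3$.

The maximizer $\tau$ of $\Omega_b(\tau)+\tau x$ on the half-line with $\tau x<0$ is determined by $\Pi=e^{-x}$, where $u_i=b_i/\tau$ and $\Pi=\prod_i(1+u_i)$. For $1\leq\abs x\leq5L$ we have $\abs\tau\leq2n$, so \eqref{eq:stirling} gives
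\begin{equation}\label{eq:laplace}
 \log A_b(e^x)=\Psi(x)+O(L),\qquad\Psi(x)=\abs b\log\abs{1-e^x}+\Omega_b(\tau)+\tau x.
\end{equation}
Let $S_k$ be the elementary symmetric functions of the $u_i$. Put $\widetilde S=\sum_iu_i/(1+u_i)$, $V=S_1-u_1$ and $\Pi_1=\Pi/(1+u_1)$. Differentiation yields
\begin{equation*}
 \Psi'=\tau-\frac{\tau S_1}{\Pi-1},\qquad\Psi''=\frac{\tau D}{\widetilde S},\qquad\text{where}\quad D=1-\frac{S_1\widetilde S\,\Pi}{(\Pi-1)^2}.
\end{equation*}
If $\tau>0$, then $\widetilde S\,\Pi=\sum_kkS_k$ and the log-concavity of $k!\,S_k$ show that
\begin{equation*}
 (\Pi-1)^2D=\sum_{i,j\geq2}(S_iS_j-S_1S_{i+j-1})\geq\tfrac13(\Pi-1-S_1)^2.
\end{equation*}
Since $\Pi-1-S_1\geq u_1(\Pi_1-1)$ and $\Pi-1\leq ru_1\Pi_1$, we get $3r^2D\geq u_2^2/(1+u_2)^2$. If $\tau<0$, the invariance of $D$ under $u_i\mapsto-u_i/(1+u_i)$ gives $3r^2D\geq u_2^2$. Using $\abs{\widetilde S}\leq r\abs{u_1}/(1+u_1)$, we find in both cases
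\begin{equation*}
 \Psi''\geq c\,r^{-3}\min(1,u_2^2)\,\frac{\tau(1+u_1)}{u_1}.
\end{equation*}
If $u_2\geq1$, this is at least $cr^{-3}\tau\geq cr^{-3}\Psi'$. Otherwise we compare it with
\begin{equation*}
 s_b-\Psi'=\tau(1+u_1)\frac{(V-1)\Pi_1+1}{\Pi-1}\leq V^2\,\frac{\tau(1+u_1)}{u_1},\qquad\abs V\leq r\abs{u_2}.
\end{equation*}
For $\tau>0$ this inequality follows from $(V-1)\Pi_1+1\leq V^2\Pi_1$ and $\Pi-1\geq u_1\Pi_1$. For $\tau<0$ it follows from $\Pi_1\geq1+V$ and $1-\Pi\geq\abs{u_1}$. Thus $\Psi''\geq cr^{-5}\min(\Psi',s_b-\Psi')$ everywhere.

By convexity and \eqref{eq:laplace}, $\Psi'(y)$ lies between $\kappa_b(e^{y-1})-CL$ and $\kappa_b(e^{y+1})+CL$ for $\abs{y-x}\leq1$. So $\Psi(x+1)-2\Psi(x)+\Psi(x-1)$ is at least $cr^{-5}\min(\kappa_b,s_b-\kappa_b)-CL$. By \eqref{eq:laplace} it is at most $e\sigma_b^2+CL$.
\end{proof}

\section{Bounds in the complex plane}\label{sec:complex}
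The \emph{density} of a pair of flats $F\subsetneq F'$ is $\abs{F'\setminus F}/(\rk F'-\rk F)$. The pair is \emph{semistable} if no pair $F\subsetneq F''$ with $F''\subseteq F'$ has larger density. Any two nested flats are joined by a unique chain whose steps are semistable and have strictly decreasing densities. This is the principal partition, or Harder--Narasimhan filtration \cite{Fujishige}.

Let $\emptyset=F_0\subsetneq\dots\subsetneq F_l=E$ be any chain of flats with semistable steps. Let $r_j=\rk F_j-\rk F_{j-1}$ and $\mu_j$ be the rank and density of the \emph{block} $F_j\setminus F_{j-1}$. The vector $\zeta$ with entries $1/\mu_j$ on the $j$th block lies in the face of $P$ where all $x(F_j)=\rk F_j$. Hence for all $S\subseteq E$ and $y\geq0$,
\begin{equation}\label{eq:profile}
 \sum_jr_j(\mu_j-y)_+=\sum_{e\in E}(1-y\zeta_e)_+\geq\abs S-y\rk S.
\end{equation}

\begin{definition}
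For the principal chain from $\emptyset$ to $E$, let $\nu_1\geq\dots\geq\nu_r\geq1$ list each density $\mu_j$ with multiplicity $r_j$. We call $a\in\NN^r$ \emph{dominant} if $\abs a=n$ and $\sum_i(a_i-y)_+\geq\sum_i(\nu_i-y)_+$ for all $y\geq0$.
\end{definition}
For the principal chain, \eqref{eq:profile} is an equality when $S$ is the union of the blocks of density greater than $y$. Therefore
\begin{equation}\label{eq:nu}
 \sum_i(\nu_i-y)_+=\max_S\big(\abs S-y\rk S\big)=\max_j\big(\abs{F_j}-y\rk F_j\big).
\end{equation}
Let $\hat a\in\NN^r$ arise by rounding each $\nu_i$ up or down while keeping the sum over each block. Then $\sum_i(\hat a_i-y)_+=\sum_i(\nu_i-y)_+$ for integers $y$, so every dominant $a$ majorizes $\hat a$. Up to order, $a$ is thus obtained from $\hat a$ by moves as in Lemma~\ref{lem:roots}(ii), and
\begin{equation}\label{eq:dominant}
 \gamma_k(a)\leq\gamma_k(\hat a)\qquad\text{for all $k$ and all dominant $a$}.
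\end{equation}
If $\abs a=n$, let $a^-$ be the result of subtracting $n-d\leq r$ from a largest entry. We compare $h$ with the product of simplices given by $\hat a^-$, and we write
\begin{equation*}
 A,\ Z_*,\ s,\ \kappa,\ \sigma\quad\text{for}\quad A_b,\ Z_b,\ s_b,\ \kappa_b,\ \sigma_b\quad\text{with }b=\hat a^-,\qquad G=\frac hA,\qquad n'=n-\nu_1.
\end{equation*}
Note that $\nu_1\geq n/r$ and $\abs{s-n'}\leq3r$. Points of negative level $t$ have positive entries, so $\abs{F_1}\leq\abs t\rk F_1$. Hence they exist only for $t\leq-\nu_1$, and $\deg h\leq n'$.

The next proof starts from a variant of the Derksen--Fink decomposition \cite[Theorem~4.2]{DerksenFink}. We reorient its cones as in norm-square localization \cite{Paradan} and in the solution of the Harder--Narasimhan recursion \cite{Reineke}.

\begin{lemma}\label{lem:signed}
We can write $\ehr_P=\sum_b\phi_bW_b$ with integers $\phi_b$ such that $\sum_b\abs{\phi_b}\leq e^{CL}$. Every $b$ that occurs satisfies $n-r\leq\abs b<n$, and $b\leq a$ entrywise for some dominant $a$.
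\end{lemma}
\begin{proof}
Let $x\in\NN^E$ with $x(E)=rt$, and put $v(S)=x(S)-t\rk S$. With $[\,\cdot\,]$ denoting indicators, we claim that
\begin{equation}\label{eq:euler}
 [x\in tP]=\sum_{\emptyset\subsetneq S_1\subsetneq\dots\subsetneq S_k\subsetneq E}(-1)^k\prod_{j=1}^k[v(S_j)>0],
\end{equation}
summed over chains of flats, including the empty chain. This is clear if $x\in tP$. Otherwise let the flat $S_0$ maximize the supermodular function $v$. Then $v(S\cap S_0)\geq v(S)$ for all $S$. So the maps $S\supseteq S\cap S_0\subseteq S_0$ contract the poset of flats with $v>0$, and the sum vanishes.

Refine each step of each chain in \eqref{eq:euler} by its principal chain. A chain $(F_j)$ with semistable steps then arises from exactly those subchains that omit only flats $F_j$ with $\mu_j>\mu_{j+1}$. Hence
\begin{equation}\label{eq:flip}
 [x\in tP]=\sum_{(F_j)\text{ with semistable steps}}\ \prod_{j=1}^{l-1}\Big([\mu_j>\mu_{j+1}]-[v(F_j)>0]\Big).
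\end{equation}
There are at most $(2n)^r$ chains of flats. Fix one in \eqref{eq:flip}, and order $E$ so that the $F_j$ are initial segments. Let $a'_i$ count those partial sums $x_1+\dots+x_k$, $1\leq k<n$, that lie in the $i$th of the intervals $[0,t],(t,2t],\dots,((r-1)t,rt]$. The number of $x$ with given $a'$ is
\begin{equation*}
 \binom{t+a'_1}{a'_1}\prod_{i=2}^r\binom{t+a'_i-1}{a'_i}.
\end{equation*}
By Pascal's rule, this is a signed sum of at most $2^r$ polynomials $W_b$ with $b\leq a'$ and $\abs b\geq n-r$.

Put $a=a'+\uv_r$ and $\eta_j=a_1+\dots+a_{\rk F_j}-\abs{F_j}$, so that $\eta_0=\eta_l=0$. For $0<j<l$ we have $v(F_j)\leq0$ if and only if $\eta_j\geq0$. So the summand in \eqref{eq:flip} depends only on $a$. It vanishes unless $\eta_j\geq0$ whenever $\mu_j>\mu_{j+1}$, and $\eta_j<0$ for all other $0<j<l$. In that case, every convex function $\psi$ with right derivative $\psi'$ satisfies
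\begin{equation*}
 \sum_i\psi(a_i)-\sum_jr_j\psi(\mu_j)\geq\sum_j\psi'(\mu_j)(\eta_j-\eta_{j-1})=\sum_{j=1}^{l-1}\eta_j\big(\psi'(\mu_j)-\psi'(\mu_{j+1})\big)\geq0.
\end{equation*}
By \eqref{eq:profile} and \eqref{eq:nu}, $a$ is dominant. There are at most $n^r$ choices of $a'$.
\end{proof}

\begin{proposition}\label{prop:complex}
Let $\rho=\abs z$ satisfy $\abs{\log\rho}\leq5L$. Then $\abs{G(z)}\leq e^{CL^2}$ if $\re z\geq0$, and $\abs{h(z)}\leq e^{CL^2}\abs{A(i\rho)}$ if $\re z\leq0$.
\end{proposition}
\begin{proof}
Lemma~\ref{lem:signed} gives $h(z)=\sum_b\phi_b(1-z)^{d-\abs b}A_b(z)$, with exponents between $-r$ and $r$. For $\re z\geq0$, \eqref{eq:step} and \eqref{eq:dominant} yield $\abs{A_b(z)}\leq\abs{A_{\hat a}(z)}\leq e^{CL^2}\abs{A(z)}$. This proves the first bound when $\abs{z-1}\geq1/2$, and the maximum principle covers the remaining disc. For $\re z\leq0$ we use $\abs{A_b(z)}\leq\abs{A_b(i\rho)}$.
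\end{proof}

\section{Bounds on the positive axis}\label{sec:real}
The terms in Lemma~\ref{lem:signed} can cancel. The following two propositions limit the extent of this cancellation.

\begin{proposition}\label{prop:lower}
If $\abs{\log\rho}\leq5L$, then $G(\rho)\geq e^{-L^9}$.
\end{proposition}

\begin{proposition}\label{prop:slit}
Let $\abs{\log\rho}\leq3L$ and $\kappa(\rho)\geq L^{18}$. Then $G(\rho e^{\pm x})\leq C\,G(\rho)$ for $0\leq x\leq L^{-50}$, where the sign is $+$ if $\rho\geq1$ and $-$ if $\rho<1$.
\end{proposition}

Both proofs use a polytope $P'\supseteq P$ that is built from a small restriction of $M$. From here on, $(F_j)$ and $\zeta$ refer to the principal chain, and $\Omega=\Omega_\nu$. Fix a threshold $1\leq\theta\leq\nu_1$, and let the flat $F$ be the union of the blocks of density at least $\theta$. Put $\delta=1/(4r^2)$. We call a flat $S\subseteq F$ \emph{nearly tight} if its slack $\rk S-\zeta(S)$ is at most $\delta$. All $F_j\subseteq F$ are nearly tight. For $e\in F$, let $\bar e$ be the intersection of the nearly tight flats that contain $e$.

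\begin{lemma}\label{lem:basis}
There is a basis $B$ of $F$ such that $B\cap\bar e$ spans $\bar e$ for all $e\in F$.
\end{lemma}
\begin{proof}
Each $\bar e$ is an intersection of at most $r$ nearly tight flats. The slack is non-negative and submodular, so $\bar e$ has slack at most $r\delta$. For a flat $J$ of the form $\bar e$, let $J_*$ be the span of the smaller flats of this form. Call $J$ irreducible if $J_*\neq J$. In that case $\zeta(J\setminus J_*)\geq1-r\delta\geq1/2$. The sets $J\setminus J_*$ are disjoint, because $\bar e=J$ for $e\in J\setminus J_*$. So there are at most $2r$ irreducible flats.

Choose a random basis $B$ of $F$ with mean $\zeta|_F$. The sum of $\rk J-\abs{B\cap J}$ over the irreducible $J$ has expectation at most $2r^2\delta<1$. Hence for some $B$, the set $B\cap J$ spans $J$ for every irreducible $J$. By induction on the rank, the same holds for all $\bar e$.
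\end{proof}

In the restriction of $M$ to $B\cup(E\setminus F)$, replace each $i\in B$ by a parallel class that consists of the pairs $(i,e)$ with $e\in F$ and $i\in\bar e$. We call this class \emph{row} $i$. Let $\widetilde P$ be the base polytope of the resulting matroid. Let $\pi\colon\widetilde P\to\RR^E$ send the coordinate $(i,e)$ to $e$ and fix the coordinates in $E\setminus F$. Then $P'=\pi(\widetilde P)$ is the base polytope of
\begin{equation*}
 \rk'S=\rk\Big((S\setminus F)\cup\bigcup_{e\in S\cap F}\bar e\Big).
\end{equation*}
We have $\rk'S\geq\rk S$, with equality if $S\cap F$ is a nearly tight flat. In particular $P\subseteq P'$. We call $x\in P'$, and also its positive multiples, \emph{typical} if $\abs{x(S)-\zeta(S)}<\delta/2$ for all flats $S\subseteq F$.

\begin{lemma}\label{lem:typical}
The polytope $P'$ has dimension $d$, and its typical points of level $t$ are points of level $t$ of $P$. It has no points of level $-\nu_1<t<0$. For $t\geq\theta$ and for $t\leq-\nu_1$, it has at most $\exp(\Omega(t)+CL-c\theta/r^5)$ atypical points of level $t$.
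\end{lemma}
\begin{proof}
Let $x\in P'$ be typical and let $S$ be a flat. Put $f(S)=\rk S-x(S)$. If $S\cap F$ is nearly tight, then $f(S)\geq0$. Otherwise $f(S\cap F)>\delta/2>f(F)$, and so
\begin{equation*}
 f(S)\geq f(S\cap F)+f(S\cup F)-f(F)>0.
\end{equation*}
Thus $P$ and $P'$ agree on the open set of typical points, which contains $\zeta$. This proves the first sentence. The second follows from $\rk'F_1=\rk F_1$.

Let $Y_e$ be independent geometric variables with means $\abs t\zeta_e$, supported on $\{0,1,\dots\}$ if $t>0$ and on $\{1,2,\dots\}$ if $t<0$. Their joint entropy is $\Omega(t)$. Let $e^{-\lambda_e}$ be the ratio of consecutive probabilities of $Y_e$. Every point $x$ of level $t$ satisfies
\begin{equation*}
 \log\Pr(Y=x)+\Omega(t)=\sum_e\lambda_e(\abs t\zeta_e-x_e)\geq0.
\end{equation*}
The inequality is a summation by parts, since $\lambda_e$ is constant on blocks, decreases along the chain, and $x(F_j)\leq\abs t\zeta(F_j)$ with equality for $E$. (If $t=-\nu_1$, then $x_e=Y_e=1$ on $F_1$, and we omit these terms.) So it suffices to bound the probability that $Y$ deviates by $\delta\abs t/2$ from its mean on some flat $S\subseteq F$.

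A geometric variable $Y_e$ with mean $u$ satisfies $\log\EE e^{\lambda(Y_e-u)}\leq C\lambda^2u(1+u)$ for $\abs\lambda(1+u)\leq c$. For $e\in F$ we have $1+u\leq2\abs t/\theta$, and the means sum to at most $r\abs t$. Chernoff's bound with $\lambda=\pm c\delta\theta/(r\abs t)$ gives probability at most $2e^{-c\delta^2\theta/r}$ for each $S$. There are at most $(n+1)^r$ flats.
\end{proof}

Lemmas~\ref{lem:basis} and \ref{lem:typical} do not need the matroid to be large. With the same $\delta$ and $L$, they hold for all loopless matroids of size at most $n$ and rank at most $r$.

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
We first show that
\begin{equation}\label{eq:count}
 \abs{\ehr_P(t)}\geq e^{\Omega(t)-CL^8}\qquad\text{for }0\leq t\leq n^4\text{ and for }-n^4\leq t\leq-\nu_1-3r.
\end{equation}
For $0\leq t<L^7$ this is trivial, as $\Omega(t)\leq CLt$.

For the other $t$, we may pass from a lattice polytope $X$ to a lattice subpolytope $X_0$ of codimension at most $r$, provided that we replace $t$ by $t+r$ when $t<0$. Indeed, the relative interior of $X_0$ lies in that of a single face of $X$. Adding a vertex outside this face leads to a larger face, so $r$ suitable vertices move the points of level $t+r$ of $X_0$ to points of level $t$ of $X$. The shift changes $\Omega$ by $O(L^2)$.

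We pass to the face of $P$ that is the product of the base polytopes of the minors $(M|F_j)/F_{j-1}$. Then $\Omega$ splits into contributions $\Omega_j$ of the blocks, of sizes $n_j=r_j\mu_j$.

Suppose that $\mu_j<L^7$. The polytope of the block has some dimension $d_j\geq n_j-r_j$. By (F1), it has at least as many points of each level as a unimodular $d_j$-simplex, hence at least $(\abs t/2n)^{d_j}$. As $e^{\Omega_j(t)}\leq(3+3\abs t)^{n_j}$, we lose at most $Cn_j\log n$ in the exponent. These losses sum to $O(L^8)$.

Suppose that $\mu_j\geq L^7$. We construct $P'$ for this minor with $\theta=L^7$, so that $F$ is the whole block. A preimage of $\zeta$ in $\widetilde P$, multiplied by $\mu_j$, assigns the elements fractionally to the rows, with load $\mu_j$ on each row. By integrality of bipartite flows, there is an integral assignment with loads $\lfloor\mu_j\rfloor$ or $\lceil\mu_j\rceil$. It exhibits a product of simplices of dimension $n_j-r_j$ inside $P'$. By \eqref{eq:stirling}, $P'$ has at least $e^{\Omega_j(t)-CL^2}$ points of level $t$. Since $\theta/r^5=L^2(\log n)^5$, Lemma~\ref{lem:typical} shows that most of them are typical. This proves \eqref{eq:count}.

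Now let $n^{-2}\leq\abs{\log\rho}\leq5L$, and set $e^{\Omega(t)}=0$ for $-\nu_1<t<0$. Shifting $t$ by $O(r)$ changes a non-zero term of $Z[e^\Omega]$ or $Z_*$ by a factor $e^{O(L^2)}$. So \eqref{eq:stirling} and \eqref{eq:count} give
\begin{equation}\label{eq:Zomega}
 Z_*(\rho)=e^{O(L^2)}Z[e^\Omega](\rho)\qquad\text{and}\qquad Z[\abs{\ehr_P}](\rho)\geq e^{-CL^8}Z[e^\Omega](\rho).
\end{equation}
By (F1), $G(\rho)\geq e^{-CL^8}$. This extends to $\abs{\log\rho}<n^{-2}$, because $\log G$ is an $n$-Lipschitz function of $\log\rho$.
\end{proof}

For the rest of this section we take $\theta=L^{15}$ and $m=\lceil L^{16}\rceil$, so that $\abs B+\abs{E\setminus F}\leq m$. Subdivide $P'$ by applying (F3) to $\pi$. We call the maximal faces $X=\pi(\widetilde X)$ of this subdivision \emph{cells}. By (F2), the fibres of $t\widetilde P$ over lattice points are lattice polytopes. So $\pi$ identifies the lattice points of $t\widetilde X$ with those of $tX$.

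We make the cells half-open as in \cite{KoeppeVerdoolaege}, using a generic point $q$ of $P'$. At levels $t\geq0$, remove those facets of $X$ whose hyperplanes separate $X$ from $q$. At levels $t<0$, remove the other facets. This partitions the points of level $t$ of $P'$ among the cells. Let $N_X(t)$ be the number that $X$ receives.

\begin{lemma}\label{lem:cells}
There are at most $e^{CmL}$ cells. Suppose that the cell $X$ contains a typical point. Then there are $b\in\NN^r$, a dominant $a$ with $\sum_i\abs{a_i-b_i}\leq Cm$, and a matroid polytope $Q$ of dimension $d-\abs b<3m$, such that
\begin{equation}\label{eq:cell}
 N_X(t)=\sum_{y\in Y_t}\prod_{b_i>0}\binom{y_i+b_i}{b_i}\quad(t\geq0),\qquad
 N_X(t)=\sum_{y\in Y_t}\prod_{b_i>0}\binom{y_i-1}{b_i}\quad(t<0).
\end{equation}
Here the last binomial means $0$ if $y_i\leq b_i$. The set $Y_t$ consists of the lattice points of $\abs tQ$ outside certain facets, which depend only on whether $t\geq0$. Moreover, $Q$ has a vertex $v$ with $v_i=1$ whenever $b_i>0$.
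\end{lemma}
\begin{proof}
The face $\widetilde X$ is determined by two data. One is the set $\mathcal S$ of pairs $(i,e)$ whose coordinates do not vanish identically on it. The other is a face of the polytope of $M|(B\cup(E\setminus F))$, which constrains the row sums and the coordinates in $E\setminus F$. There are at most $m^m$ choices for the latter. Since $d=\dim\widetilde X\geq\abs{\mathcal S}-\abs B$, we have $\abs{\mathcal S}\leq\abs F+m$. Every $e\in F$ occurs in $\mathcal S$, because $X$ has full dimension. So $\mathcal S$ consists of an assignment $\mathcal A$, containing one pair for each $e\in F$, and at most $m$ further pairs.

As in \cite[\S12]{Postnikov}, $\mathcal A$ is determined by its number of pairs in each row. Indeed, suppose that $\mathcal A'$ comes from any cell and has the same numbers. Adding a small positive multiple of $\uv_{\mathcal A'}-\uv_{\mathcal A}$ to a relative interior point of $\widetilde X$ stays in the same fibre of $\widetilde P$. So $\mathcal A'$ costs at least as much as $\mathcal A$. By symmetry and genericity, $\mathcal A'=\mathcal A$. Hence there are at most $m^m(n+1)^r(nr+1)^m\leq e^{CmL}$ cells.

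Let $a$ list the row counts of $\mathcal A$, followed by the entries of $\hat a$ for the blocks outside $F$. The elements of $F_j\subseteq F$ can only be assigned to the at most $\rk F_j$ rows in $B\cap F_j$. So for every $j$, some $\rk F_j$ entries of $a$ sum to at least $\abs{F_j}$. By \eqref{eq:nu}, $a$ is dominant.

Call $(i,e)\in\mathcal S$ \emph{private} if no other pair in $\mathcal S$ contains $e$. At most $2m$ pairs are not private. If row $i$ has $b_i+1\geq2$ private pairs, sum their coordinates into a single coordinate $y_i$. Set all other entries of $b$ to zero. The image $Q$ of $\widetilde X$ is a matroid polytope in at most $3m$ coordinates, and $b$ is within $Cm$ of $a$.

Each facet of $\widetilde X$ is the preimage of a facet of $Q$, or it is given by the vanishing of one of the summed private coordinates. Facets of the second kind map into $\{x_e=0\}$, hence to the boundary of $P'$. They are therefore kept for $t\geq0$ and removed for $t<0$. This gives \eqref{eq:cell}.

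A typical point has $x(F)>\abs B-1$. So some vertex of $\widetilde X$ has all row sums equal to $1$. Within each row with $b_i>0$ we can move this unit to a private pair, which gives $v$.
\end{proof}

\begin{lemma}\label{lem:cellratio}
In the situation of Lemma~\ref{lem:cells}, put $G_X=Z[N_X]/Z_{a^-}$. For $n^{-2}\leq\abs{\log\rho}\leq4L$ we have $G_X(\rho)\leq e^{CmL}$. We also have $G_X(\rho e^{\pm x})\leq C\,G_X(\rho)$ for $0\leq x\leq L^{-50}$, with the sign of $\log\rho$.
\end{lemma}
\begin{proof}
Since $y_i\leq\abs t$, \eqref{eq:cell} gives $N_X(t)\leq(\abs t+1)^{3m}\abs{W_b(t)}$. Together with \eqref{eq:step}, this proves the first bound.

The translation $y\mapsto y+v$ embeds $Y_t$ into the set for the next larger $\abs t$. It multiplies the $i$th factor in \eqref{eq:cell} by $1+b_i/(y_i+1)$ if $t\geq0$, and by $y_i/(y_i-b_i)$ if $t<0$. These multipliers are smallest for $y_i=\abs t$, where they agree with those of $W_b$. So
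\begin{equation}\label{eq:monotone}
 N_X(t)/\abs{W_b(t)}\quad\text{increases weakly with }\abs t.
\end{equation}
The quotient $Z[N_X]/Z_b$ is the mean of this function for the weights $\abs{W_b(t)}\rho^t$. It therefore decreases weakly as $\rho$ moves away from $1$. If $\abs{\log\rho}\geq\frac12L^{-34}$, then by \eqref{eq:bernoulli} the derivative of $\log(Z_b/Z_{a^-})$ in $\log\rho$ is
\begin{equation*}
 \kappa_b-\kappa_{a^-}+(\abs b-d)\frac{\rho}{1-\rho}=O(mL^{34})=O(L^{50}),
\end{equation*}
and the second bound follows.

For $\abs{\log\rho}\leq L^{-34}$ we compare $N_X(t)$ with an integral. Put $T_0=nL^{33}$, and let $u=\abs t\geq T_0$. By \eqref{eq:cell},
\begin{equation*}
 \frac{N_X(t)}{\abs{W_b(t)}}=\sum_{y\in Y_t}\omega_t(y/u),\qquad\text{where}\quad
 \omega_t(\xi)=\prod_{b_i>0}\prod_{j=1}^{b_i}\Big(1-\frac{1-\xi_i}{1+j/t}\Big)_+ .
\end{equation*}
We also allow $t=\infty$ in $\omega_t$. Put $\varepsilon=1/(3m)$ and $\xi^\varepsilon=(1-\varepsilon)\xi+\varepsilon v$. Let $\abs t,\abs{t'}\geq T_0$ and $\xi\in Q$. As $n/T_0$ is much smaller than $\varepsilon$, each factor of $\omega_{t'}(\xi^\varepsilon)$ is at least the corresponding factor of $\omega_t(\xi)$, and at least $\varepsilon/2$. There are at most $n$ factors, and $nm/(\varepsilon T_0)=O(1)$. Hence
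\begin{equation}\label{eq:omega}
 \omega_t(\xi)\leq C\,\omega_{t'}(\xi')\qquad\text{whenever}\quad\lVert\xi'-\xi^\varepsilon\rVert_\infty\leq6m/T_0.
\end{equation}
Let $k=\dim Q$, and let $I=\int_Q\omega_\infty$ for the measure in which the lattice has covolume one. Any $k$ independent edges at a vertex of $Q$ form a lattice basis, since they have the form $\uv_i-\uv_j$. They span a half-open parallelepiped, a translate of which lies in $3mQ$. Adding an interior lattice point of $3mQ$, we obtain a fundamental domain $\Phi$ in the relative interior of $6mQ$.

The sets $y+\Phi\subseteq(u+6m)Q$ with $y\in Y_t$ are disjoint and have measure one. For $\xi\in(y+\Phi)/(u+6m)$, \eqref{eq:omega} gives $\omega_t(y/u)\leq C\omega_\infty(\xi^\varepsilon)$. So
\begin{equation*}
 \sum_{y\in Y_t}\omega_t(y/u)\leq C(u+6m)^k(1-\varepsilon)^{-k}I\leq Cu^kI.
\end{equation*}
Conversely, for $\xi\in Q$ the set $(u-6m)\xi^\varepsilon+\Phi$ contains exactly one lattice point $y$. It is interior to $uQ$, hence in $Y_t$, and \eqref{eq:omega} gives $\omega_\infty(\xi)\leq C\omega_t(y/u)$. Each $y$ arises from a set of $\xi$ of measure at most $((1-\varepsilon)(u-6m))^{-k}\leq Cu^{-k}$. Therefore $N_X(t)\asymp Iu^k\abs{W_b(t)}$.

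The polynomials $t^kW_b(t)$ and $W_{a^-}(t)$ both have degree $d$. Up to a constant, they differ in $O(m)$ factors $1+O(n/u)$. So $N_X(t)\asymp I'\abs{W_{a^-}(t)}$ for $\abs t\geq T_0$, where $I'$ does not depend on $t$.

By (F1), for the weights $\abs{W_b(t)}\rho^t$ the variable $\abs t$ is stochastically at least a sum of $\abs b+1\geq n/2$ independent identical geometric variables, each of mean at least $L^{34}/2$. By Chebyshev's inequality, the terms with $\abs t\geq T_0$ make up at least half of $Z_b(\rho)$. The same holds for $Z_{a^-}$, and by \eqref{eq:monotone} for $Z[N_X]$. Thus $G_X(\rho)\asymp I'$ throughout $0<\abs{\log\rho}\leq L^{-34}$, which completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:slit}]
Since $\log G$ is $n$-Lipschitz in $\log\rho$, we may assume $\abs{\log\rho}\geq n^{-2}$. Put $\rho'=\rho e^{\pm x}$. At both $\rho$ and $\rho'$ we have $\kappa\geq L^{17}$.

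The atypical points contribute at most $e^{-cL^{10}}Z_*$ to $Z[\abs{\ehr_{P'}}]$ at both places. For $\abs t\geq\theta$ this follows from Lemma~\ref{lem:typical} and \eqref{eq:Zomega}. The levels $0\leq t<\theta$ occur only for $\rho<1$. They contribute at most $\sum_{t<\theta}n^{rt}\leq e^{CL^{16}}$, whereas $Z_*\geq A\geq e^\kappa$. In particular, this bound covers all cells without a typical point.

For the other cells, $Z[N_X]/Z_*=G_XA_{a^-}/A$. Put $D=\log(A_{\hat a}/A_a)$. Since $\log A_b=-\sum_k\log(1-p_k)$, \eqref{eq:dominant} shows that
\begin{equation*}
 0\leq\frac{dD}{d\log\rho}=\kappa_{\hat a}-\kappa_a\leq D.
\end{equation*}
So $D$ changes by a factor of at most $2$ between $\rho$ and $\rho'$. By \eqref{eq:step} and \eqref{eq:bernoulli}, $\log(A/A_{a^-})$ differs from $D$ by $O(L^2)$, and their derivatives differ by $O(r)$.

By Lemmas~\ref{lem:cells} and \ref{lem:cellratio}, the cells with $D(\rho)>L^{18}$ contribute at most $e^{-cL^{18}}Z_*(\rho')$ in total at $\rho'$. For each remaining cell, $A_{a^-}/A$ changes by a bounded factor between $\rho$ and $\rho'$, and $G_X(\rho')\leq CG_X(\rho)$. Summing over the cells, and using that typical points belong to $P$, we get
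\begin{equation*}
 G(\rho')\leq\frac{Z[\abs{\ehr_{P'}}](\rho')}{Z_*(\rho')}
 \leq C\,\frac{Z[\abs{\ehr_{P'}}](\rho)}{Z_*(\rho)}+e^{-cL^{10}}
 \leq C\,G(\rho)+Ce^{-cL^{10}}.
\end{equation*}
By Proposition~\ref{prop:lower}, the last term is smaller than $G(\rho)$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}
Put $U=\lceil L^{160}\rceil$. We extract the inner coefficients by exponential tilting, in the manner of \cite{Bender}.

\begin{proof}[Proof of Theorem~\ref{thm:lc}]
If the stated range of $k$ is non-empty, then $n\geq L^C$, so our standing assumptions hold for large $C$. As $\deg h\leq s+3r$, it suffices to prove
\begin{equation}\label{eq:lc}
 h_k^2>h_{k-1}h_{k+1}\qquad\text{for }U\leq k\leq s-U.
\end{equation}
Choose $\rho$ with $\kappa(\rho)=k$. Then $\abs{\log\rho}\leq3L$ by Lemma~\ref{lem:roots}, and $L^{150}\leq\sigma^2\leq n$ by Lemma~\ref{lem:variance}.

Consider $\Gamma(w)=G(\rho e^w)/G(\rho)$ on the disc of radius $\eta=L^{-50}$. By Propositions~\ref{prop:complex} and \ref{prop:lower}, $\abs\Gamma\leq e^{2L^9}$ on this disc. By Proposition~\ref{prop:slit}, $\abs\Gamma\leq C$ on one real radius. In the disc slit along this radius, the circle has harmonic measure at most $C\sqrt{\abs w/\eta}$ at $w$, as the square root map shows. The two-constants theorem \cite[\S4.3]{Ransford} gives
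\begin{equation*}
 \log\abs{\Gamma(w)}\leq C+CL^9\sqrt{\abs w/\eta}.
\end{equation*}
So $\Gamma=O(1)$ for $\abs w\leq L^{-68}$. As $\Gamma(0)=1$, the Schwarz lemma yields $\Gamma(w)=1+O(1/L)$ for $\abs w\leq L^{-69}$.

With $q_j=h_j\rho^j/h(\rho)$, we have
\begin{equation*}
 2q_k-q_{k-1}-q_{k+1}=\frac1\pi\int_{-\pi}^{\pi}(1-\cos\varphi)\,e^{-ik\varphi}\,\frac{h(\rho e^{i\varphi})}{h(\rho)}\,d\varphi.
\end{equation*}
For $\abs\varphi\geq L^{-69}$, the integrand is $O(e^{2L^9-cL^{12}})=o(\sigma^{-3})$, by \eqref{eq:bernoulli} and Propositions~\ref{prop:complex} and \ref{prop:lower}. On the remaining arc, substitute $\varphi=v/\sigma$ and write
\begin{equation*}
 e^{-ik\varphi}\,\frac{h(\rho e^{i\varphi})}{h(\rho)}=\Gamma(i\varphi)\cdot e^{-ik\varphi}\,\frac{A(\rho e^{i\varphi})}{A(\rho)}.
\end{equation*}
The second factor is the characteristic function of a centred sum of Bernoulli variables. It is bounded by $e^{-cv^2}$, and it equals $\exp(-v^2/2+O(\abs v^3/\sigma))$. As $n\to\infty$, we thus obtain, uniformly in $M$ and $k$,
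\begin{equation*}
 2q_k-q_{k-1}-q_{k+1}=\frac{1+o(1)}{\sqrt{2\pi}\,\sigma^3}>0.
\end{equation*}
The inequality of arithmetic and geometric means now gives \eqref{eq:lc}.
\end{proof}

We turn to the outer coefficients. From now on we assume $n\geq L^{10^4}$, which follows from $n\geq r^C$ if $C$ is large enough. Every parallel class has at most $\nu_1$ elements. For each independent pair $\{e,f\}$, we fix a basis $B_{ef}$ that contains it.

\begin{lemma}\label{lem:left}
If $n'\geq n^{1/4}$, then $h_k<h_{k+1}$ for $0\leq k\leq U$.
\end{lemma}
\begin{proof}
There are at least $nn'/2$ independent pairs. The map $(x,\{e,f\})\mapsto x+\uv_{B_{ef}}$ takes points of level $k$ to points of level $k+1$. Its fibres have at most $r^2(k+1)^2$ elements, since $e$ and $f$ lie in the support of the image. So $\ehr_P(k+1)\geq4n\,\ehr_P(k)$ for $k\leq U$. For $k\leq U+1$, the terms of the alternating sum
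\begin{equation*}
 h_k=\sum_{j=0}^k(-1)^j\binom{d+1}{j}\ehr_P(k-j)
\end{equation*}
therefore shrink by factors of at least $4$. Hence $\frac34\ehr_P(k)\leq h_k\leq\ehr_P(k)$, and the claim follows.
\end{proof}

If $\nu_1>\nu_2$, then $F_1$ is a parallel class, of size $\alpha=\nu_1$. In this case we use Euler's hypergeometric transformation in the form
\begin{equation}\label{eq:hyp}
 \sum_{y\geq j}\binom{y-j+i}{i}\binom{y+\alpha-1}{\alpha-1}z^y
 =\frac{1}{(1-z)^{\alpha+i}}\sum_k\binom{i-j}{k-j}\binom{\alpha-1+j}{k}z^k\qquad(0\leq j\leq i).
\end{equation}

\begin{lemma}\label{lem:right}
If $n'\geq n^{0.52}$, then $h_k\geq h_{k+1}$ for all $k\geq s-U$.
\end{lemma}
\begin{proof}
Suppose first that $\nu_2\geq\nu_1-n^{1/4}$. Let $S$ be the union of the blocks of density at least $\nu_2$. It contains at least $\nu_1\nu_2/2\geq n^2/(4r^2)$ independent pairs. Let $1\leq t\leq\nu_1+2U$. A point $x$ of level $-t-1$ has positive entries, and
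\begin{equation*}
 \sum_{e\in S}(x_e-1)\leq(t+1)\rk S-\abs S\leq2rn^{1/4}.
\end{equation*}
So it arises in at most $4r^2n^{1/2}$ ways by adding some $\uv_{B_{ef}}$ with $e,f\in S$ to a point of level $-t$. Hence $\abs{\ehr_P(-t-1)}\geq4n\abs{\ehr_P(-t)}$. By (F1),
\begin{equation*}
 h_{d+1-t}=\sum_{j=0}^{t-1}(-1)^j\binom{d+1}{j}\abs{\ehr_P(j-t)}.
\end{equation*}
As $d+1-(s-U)\leq\nu_1+2U$, we conclude as in Lemma~\ref{lem:left}.

Otherwise $F_1$ is a parallel class. Let $Q$ be the polytope in $n'+1$ coordinates that arises from $P$ by summing the coordinates in $F_1$ to $y\in[0,1]$. Then $d=\dim Q+\alpha-1$, and $\ehr_P(t)$ counts the lattice points of $tQ$ with weights $\binom{y+\alpha-1}{\alpha-1}$. Interior points have positive entries, so $\deg h_Q\leq(n'+1)(1-1/r)$.

Triangulate $Q$ into lattice simplices, and make the cones over them half-open with respect to a generic point of $Q$ \cite{KoeppeVerdoolaege}. Consider a simplex with $i+1$ vertices at $y=1$ and $i'$ vertices at $y=0$, so that $i+i'\leq n'$. Take a lattice point in its half-open fundamental parallelepiped, with $y=j$ and height $j+j'$. Then $j'\leq i'$ and $j+j'\leq\deg h_Q$. Also $j\leq i$, because the generic point has a positive barycentric coordinate at some vertex with $y=1$. By \eqref{eq:hyp}, $h$ is the sum over all these lattice points of
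\begin{equation*}
 z^{j'}\sum_k\binom{i-j}{k-j}\binom{\alpha-1+j}{k}z^k.
\end{equation*}
In degrees $k+j'\geq s-U$ we have $i-k\leq2U$ and $k-j\geq n'/(2r)$. If the coefficient with index $k$ vanishes, then so do all later ones. Otherwise the ratio of the next coefficient to it is
\begin{equation*}
 \frac{(i-k)(\alpha-1+j-k)}{(k+1-j)(k+1)}\leq\frac{8r^2Un}{n'^2}<1.\qedhere
\end{equation*}
\end{proof}

It remains to treat $n'<n^{0.52}$, where the parallel class $F_1$ contains almost all elements. Let $R$ be the base polytope of $M/F_1$. Let $\ell\geq n'-r$ be its dimension and $g(z)=\sum_jg_jz^j$ its $h^*$-polynomial. Every basis of $M$ consists of a basis of $M/F_1$ and one more element, so
\begin{equation}\label{eq:sandwich}
 \Delta_{F_1}\times R\subseteq P\subseteq R+\Delta_E.
\end{equation}
Let $h^-$ and $h^+$ be the $h^*$-polynomials of the two outer polytopes. By (F1), $h^-_k\leq h_k\leq h^+_k$ for all $k$.

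For a component $K$ of $M/F_1$, put $y_K=x(K)-\rk_{M/F_1}K$. By \eqref{eq:sandwich}, the functions $y_K$ and $x_e$ $(e\in F_1)$ are non-negative on $P$ and sum to $1$. They project $P$ onto a standard simplex with $\alpha+J$ vertices, where $J\leq r$. Each fibre lies in a translate of the affine span of $R$ and contains a translate of $x(F_1)R$. So $d=\alpha+J-1+\ell$, and points of level $-t$ require $t\geq\alpha+J$. We conclude that $\deg h\leq\ell$.

\begin{lemma}\label{lem:tiny}
If $n'<n^{1/4}$, then $h_0<h_1<\dots<h_\ell$.
\end{lemma}
\begin{proof}
Write $\ehr_R(t)=\sum_kf_k\binom tk$. Then $f_k=\sum_jg_j\binom{\ell-j}{k-j}$, so $f_k\leq n'f_{k+1}$ for $k<\ell$. For $w\geq0$, write the number of lattice points in $(T+w)R+w\Delta_{E\setminus F_1}$ as $\sum_kf_{k,w}\binom Tk$. Sorting the lattice points in the dilates of $R+\Delta_E$ by $T=x(F_1)$ gives
\begin{equation}\label{eq:hplus}
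 h^+(z)=\sum_{k,w\geq0}f_{k,w}\binom{\alpha+k-1}{k}z^{k+w}(1-z)^{n'-k}.
\end{equation}
We have $f_{k,0}=f_k$, and we claim that
\begin{equation}\label{eq:fkw}
 0\leq f_{k,w}\leq n'^w\sum_{l=0}^w\binom wlf_{k+l}.
\end{equation}
To see this, let $w\geq1$ and apply (F2) and (F3) to the addition map on $(T+w)R\times w\Delta_{E\setminus F_1}$. Each lattice point of the sum has a unique cheapest representation $x+v$, and this is integral. Whether a pair $(x,v)$ is cheapest depends only on the smallest faces containing $x$ and $v$. So for each of the at most $n'^w$ choices of $v$, we count the lattice points in a fixed union of open faces of $(T+w)R$. By (F1), each open face contributes a non-negative combination of the $\binom Tk$; compare \cite{Breuer}. All open faces together contribute $\ehr_R(T+w)$, and \eqref{eq:fkw} follows.

Now take the coefficient of $z^u$ in \eqref{eq:hplus}, where $u\leq\ell$. The term with $k=u$ is $f_u\binom{\alpha+u-1}{u}$. The terms with $k=u-p$ have $w\leq p$. By \eqref{eq:fkw}, their total size is at most $(p+1)(2n'^3/\alpha)^p$ times the first term. The same estimate applies to $h^-(z)=\sum_kf_k\binom{\alpha+k-1}{k}z^k(1-z)^{\ell-k}$. Hence
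\begin{equation*}
 h_u=\big(1+O(n^{-1/4})\big)f_u\binom{\alpha+u-1}{u},
\end{equation*}
and $h_{u+1}/h_u\geq c\alpha/n'^2>1$ for $u<\ell$.
\end{proof}

\begin{lemma}\label{lem:poisson}
If $n^{1/4}\leq n'<n^{0.52}$, then $h_k^2>h_{k-1}h_{k+1}$ for $s-U\leq k<\ell$.
\end{lemma}
\begin{proof}
We find $\beta,\lambda>0$ such that
\begin{equation}\label{eq:poisson}
 h_{\ell-u}=\big(1+O(rUn^{-1/16})\big)\,\beta\,\frac{\lambda^u}{u!}\qquad\text{for }0\leq u\leq2U.
\end{equation}
This suffices, because $\ell\leq s+3r$, the sequence $\lambda^u/u!$ is log-concave with margin $1+1/u$, and $rU^2n^{-1/16}=o(1)$.

We first prove \eqref{eq:poisson} for $h^-$. Put $\beta_j=g_j\binom{\alpha-1+j}{\ell}$ and $\beta=\sum_j\beta_j$. By \eqref{eq:hyp},
\begin{equation}\label{eq:hminus}
 h^-_{\ell-u}=\sum_j\frac{\beta_j}{u!}\prod_{l=0}^{u-1}\frac{(\ell-j-l)(\ell-l)}{\alpha+j-\ell+l}\leq\sum_j\beta_j\frac{\lambda_j^u}{u!},
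 \qquad\lambda_j=\frac{(\ell-j)\ell}{\alpha+j-\ell}.
\end{equation}
If $g_j\neq0$, then $\ell-j\geq n'/(r-1)-1\geq n'/r$ by (F1).

We claim that all but a fraction $e^{-\sqrt{n'}}$ of $\beta$ comes from an interval of $j$ of length $2n'^{3/4}$. For $r=2$ we have $g=1$. For $r\geq3$, apply Propositions~\ref{prop:complex} and \ref{prop:lower} to $M/F_1$, and Hoeffding's lemma to its comparison polynomial. This gives $j_0$ with $g(e^x)/g(1)\leq\exp(2L^9+j_0x+n'x^2/8)$ for $\abs x\leq1$. The binomials in the $\beta_j$ differ by factors of at most $\exp(2n'^2/\alpha)\leq\exp(n'^{0.1})$. So the claim follows from Chernoff's bound with $x=\pm4n'^{-1/4}$.

Let $\lambda$ be one of the $\lambda_j$ with $g_j\neq0$ in this interval. Then $\lambda_j=(1+O(rn'^{-1/4}))\lambda$ in the interval, and $\lambda_j\leq2r\lambda$ for all $j$. So \eqref{eq:hminus} gives \eqref{eq:poisson} for $h^-$. For $u\leq2U$ and $\rho=\lambda/(u+1)$, it also gives
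\begin{equation}\label{eq:term}
 h^-(\rho)\leq\rho^\ell\sum_j\beta_je^{\lambda_j/\rho}\leq C\beta\rho^\ell e^{u+1}\leq CU\,h^-_{\ell-u}\,\rho^{\ell-u}.
\end{equation}
The polynomial $h-h^-$ has non-negative coefficients. By \eqref{eq:term}, it remains to show that
\begin{equation}\label{eq:close}
 h(\rho)\leq\big(1+O(n^{-1/4})\big)h^-(\rho)\qquad\text{for all }\rho\geq\frac{\lambda}{2U+1}.
\end{equation}

For each component $K$ of $M/F_1$, a lattice translate of $\Delta_K$ lies in $(4r+1)R$. Indeed, fix a vertex $v$ of $R$. The exchanges at this basis form a connected bipartite graph on $K$. It has a subtree $\mathcal T$ with at most $2r$ edges that contains all basis elements in $K$. Identify each edge with the vector $w$ for which $v+w$ is the adjacent vertex, and fix a basis element $e_0\in K$. For $e\in K$, the vector $\uv_e-\uv_{e_0}$ is a combination of the $w\in\mathcal T$ with coefficients $0,\pm1$, plus at most one further edge vector with coefficient $1$. Hence $\uv_e-\uv_{e_0}+\sum_{w\in\mathcal T}w$ is a sum of at most $4r+1$ edge vectors, and lies in $(4r+1)(R-v)$.

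By \eqref{eq:sandwich}, the fibre of $tP$ over a lattice point with $x(F_1)=T$ and $\sum_Ky_K=Y$ thus lies in a lattice translate of $(T+5rY)R$. We may assume $\rho\neq1$ by continuity. Put $p(t)=\ehr_R(t)$ if $\rho<1$, and $p(t)=\abs{\ehr_R(-t)}$ if $\rho>1$. Then (F1) gives
\begin{equation*}
 h^-(\rho)=\abs{1-\rho}^\ell\,\EE\,p(T)\qquad\text{and}\qquad h(\rho)\leq\abs{1-\rho}^\ell\,\EE\,p(T+5rY).
\end{equation*}
Here $T$ and $Y$ are independent sums of $\alpha$ and $J$ independent geometric variables with ratio $\min(\rho,1/\rho)$. These variables start at $0$ if $\rho<1$ and at $1$ if $\rho>1$.

Since $\lambda\geq n'^2/(2r\alpha)$, the mean $\tau=\EE T$ is at least $\alpha\min(\rho,1)\geq n'^{3/2}$. By Chebyshev's inequality, $\Pr(T<\tau/2)\leq4/\tau+4/\alpha=O(n^{-1/4})$. The function $p$ is increasing. So replacing $T$ by $T'=\max(T,\lceil\tau/2\rceil)$ increases $\EE\,p(T)$ by a factor of at most $1+O(n^{-1/4})$. Moreover, $p(t)$ is a non-negative combination of binomial coefficients, whose $\ell$ linear factors are at least $t-n'$. Hence
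\begin{equation*}
 p(T+5rY)\leq p(T')\exp(20rn'Y/\tau).
\end{equation*}
Each of the $J\leq r$ summands of $Y$ has mean $\tau/\alpha$, and both $rn'/\tau$ and $rn'/\alpha$ are $o(1)$. So the exponential has expectation $1+O(r^2n'/\alpha)=1+O(n^{-1/4})$. This proves \eqref{eq:close}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $n'<n^{1/4}$, then $\deg h\leq\ell$ and Lemma~\ref{lem:tiny} applies. Otherwise $h_k$ increases for $k\leq U$ by Lemma~\ref{lem:left}, and it is positive and log-concave for $U\leq k\leq s-U$ by \eqref{eq:lc}. If $n'<n^{0.52}$, then Lemma~\ref{lem:poisson} extends the log-concavity up to the degree of $h$. If $n'\geq n^{0.52}$, then $h_k$ decreases weakly from $k=s-U$ onwards by Lemma~\ref{lem:right}. In each case the sequence is unimodal.
\end{proof}

\end{document}
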